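\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\real}{{\mathbb{R}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\playr}{\mathcal{P}_r}
\newcommand{\stopr}{\mathcal{S}_r}

\begin{document}

\title[Differentiability of the Play and the Stop]{A Short Proof of the Newton and
Bouligand Differentiability of the Scalar Play and Stop Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Brokate's theorems on the Newton and the Bouligand
differentiability of the scalar play and stop operator, including the strengthened
remainder estimate and the measurability of the Newton derivative.
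Both theorems are derived from a single two-point inequality.
A Newton derivative is obtained by evaluating the increment of the input at the
last time at which the stop was on its boundary.
\end{abstract}

\maketitle

\section{Introduction.}

The purpose of this paper is to give a short and self-contained proof that the
scalar play and stop operators are Newton and Bouligand differentiable.
The first property underlies the superlinear convergence of Newton's method for
nonsmooth equations. The second provides first order expansions for sensitivity
analysis and optimal control.

Given $r>0$, an input $u:[a,b]\to\real$ and an initial value $z_0$, the play
$w=\playr[u;z_0]$ stays within distance $r$ of $u$ and moves only when this
constraint forces it to. The stop is the difference $z=\stopr[u;z_0]=u-w$.
Precise definitions are recalled in Section \ref{sec.play}.

Directional differentiability of these operators was established by Brokate and
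Krej\v{c}\'{\i} \cite{BK}; see \cite{BK2} for a variational characterization of the
derivative and \cite{BC2} for the vector case. Newton and Bouligand
differentiability, from $C^{0,\alpha}$ or $W^{1,p}$ with $p>1$ to $L^q$ with
$q<\infty$, are due to Brokate \cite[Theorems 7.20 and 8.2]{B}. They were applied to
a parabolic problem in \cite{BFL}. The proof in \cite{B}, the only one we know of,
writes the play on a partition of $[a,b]$ as a composition of cumulated maxima and
positive parts. It uses a refined chain rule and measurable selection theorems,
compares the derivatives belonging to different partitions, and finally glues them
together. General criteria for Newton differentiability based on convexity are
developed in \cite{BU,CW}. The functional $(u,z_0)\mapsto w(t)$, however, is odd and
nonlinear, so it is neither convex nor concave.

Our main results are Theorem \ref{nd.main} on the Newton derivative and
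Theorem \ref{bd.main} on the Bouligand derivative. They contain the two theorems
of \cite{B}: the Newton derivative constructed there is a subset of ours
(Corollary \ref{nd.old}), and the recursion for the Bouligand derivative is
recovered in Proposition \ref{bd.rec}. The parametric play is treated in
Proposition \ref{pp.meas}. At no extra cost, the base point may be any continuous
function, and the increments may come from any space which is compactly embedded
in $C[a,b]$.

The proof does not decompose the operator. Call a time $s\le t$ \emph{active} for
$u$ at $t$ if $|z(s)|=r$ and $w$ is constant on $[s,t]$. If $h$ is small, every
time $\sigma$ which is active for $u+h$ lies close to a time $s$ which is active
for $u$. The main observation is that then
\begin{equation}\label{i.1}
\playr[u+h;z_0](t)-\playr[u;z_0](t)\quad\text{lies between $h(s)$ and $h(\sigma)$,}
\end{equation}
no matter how often the stop has switched between $r$ and $-r$ before.
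The Newton estimate follows at once, and the Bouligand estimate follows by the
intermediate value theorem. These arguments make up Section \ref{sec.act}.

Several ingredients are borrowed. For the maximum functional, the analogue of
(\ref{i.1}) comes from convexity and is the starting point of
\cite[Section 3]{B}. The passage from pointwise to $L^q$ estimates in
Lemma \ref{nwd.lq} is the argument of \cite[Section 4]{B}, which is attributed there
to M.~Ulbrich. Lemma \ref{po.mon} is well known, see \cite[Section 4]{BC}, and so is
the device of encoding an initial value in the past of the input.
Derivatives which are reset whenever a path touches the boundary are familiar
from the theory of reflected diffusions \cite{DZ,LR}.
We give proofs of all the lemmas we use.

\section{Derivatives and remainders.}

Let $F:V\to Y$ be a mapping between normed spaces. It is
\textbf{Bouligand differentiable} if the limit
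$F'(u;h)=\lim_{\lambda\downarrow0}(F(u+\lambda h)-F(u))/\lambda$ exists for all
$u,h\in V$ and satisfies, for every $u$,
\[
\|F(u+h)-F(u)-F'(u;h)\| = o(\|h\|) \quad\text{as $h\to0$.}
\]
A mapping $G:V\toto\mathcal{L}(V,Y)$ with nonempty values is a
\textbf{Newton derivative} of $F$ if, for every $u$,
\[
\sup_{L\in G(u+h)}\|F(u+h)-F(u)-Lh\| = o(\|h\|) \quad\text{as $h\to0$.}
\]

For a function $h$ on an interval we write
\[
\|h\|_{\infty,t}=\sup_{s\le t}|h(s)|\,,\qquad
\omega(h;\veps)=\sup_{|s-\sigma|\le\veps}|h(s)-h(\sigma)|\,.
\]
Throughout, $1\le q<\infty$, and $X\subset C[a,b]$ is a normed space such that
\begin{equation}\label{nwd.x}
\|h\|_\infty\le c_X\|h\|_X\,,\qquad
\omega(h;\veps)\le\omega_X(\veps)\|h\|_X \qquad\text{for all $h\in X$,}
\end{equation}
where $c_X\ge1$ and $\omega_X(\veps)\to0$ as $\veps\downarrow0$.
By the Arzel\`a--Ascoli theorem, this says that the embedding is compact.
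It holds for $C^{0,\alpha}[a,b]$, $0<\alpha\le1$, with
$\omega_X(\veps)=\veps^\alpha$, and for $W^{1,p}(a,b)$, $1<p\le\infty$, with
$\omega_X(\veps)=\veps^{1-1/p}$. We set $\|(h,y)\|_{X\times\real}=\|h\|_X+|y|$.

By a \textbf{remainder function} we mean a nondecreasing function
$\rho:\real_+\to\real_+$ with
\[
\lim_{\delta\downarrow0}\rho(\delta)=0\,,\qquad \rho\le 2c_X(b-a)^{1/q}\,.
\]

\begin{lemma}\label{nwd.lq}
Let $C>0$. For each $(h,y)\in X\times\real$ let $\mathcal{R}(h,y)$ be a nonempty set
of measurable functions $R$ on $[a,b]$ with $|R|\le2(\|h\|_\infty+|y|)$.
Assume that for every $t\in[a,b]$ and $\veps>0$ there is a $\delta>0$ such that
\begin{equation}\label{nwd.lq.1}
|R(t)|\le C\big(\omega(h;\veps)+\veps|y|\big)
\quad\text{if $\|h\|_\infty+|y|\le\delta$ and $R\in\mathcal{R}(h,y)$.}
\end{equation}
Then there is a remainder function $\rho$ such that, for all $(h,y)\in X\times\real$
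and all $R\in\mathcal{R}(h,y)$,
\[
\|R\|_{L^q}\le\rho(\|h\|_\infty+|y|)\,\|(h,y)\|_{X\times\real}\,.
\]
\end{lemma}

\begin{proof}
Let $\rho(0)=0$, and let $\rho(\delta)$ be the supremum of
$\|R\|_{L^q}/\|(h,y)\|_{X\times\real}$ over $0<\|h\|_\infty+|y|\le\delta$ and
$R\in\mathcal{R}(h,y)$. Only $\rho(\delta)\to0$ needs proof.
Let $0<\|h_n\|_\infty+|y_n|\to0$ and $R_n\in\mathcal{R}(h_n,y_n)$.
The functions $f_n=|R_n|/\|(h_n,y_n)\|_{X\times\real}$ are bounded by $2c_X$.
By (\ref{nwd.lq.1}), $\limsup_n f_n(t)\le C(\omega_X(\veps)+\veps)$ for all $t$ and
$\veps$. Hence $f_n\to0$ pointwise, and $f_n\to0$ in $L^q$ by dominated convergence.
\end{proof}

\section{The play and the stop}\label{sec.play}

We recall the standard construction, see \cite[Section 2.3]{BS}.
Fix $r>0$ (for $r=0$ the play is the identity), and let $\pi_r$ be the projection of
$\real$ onto $[-r,r]$. If $z_0\in\real$ and $u\in C[a,b]$ is monotone on each interval
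of a partition $\{t_i\}$, then $w=\playr[u;z_0]$ is given by
$w(a)=u(a)-\pi_r(z_0)$ and
\begin{equation}\label{po.def}
w(t)=\max\{u(t)-r\,,\,\min\{u(t)+r,w(t_i)\}\}\,,\qquad t_i\le t\le t_{i+1}\,.
\end{equation}
The result does not depend on the partition. Applying (\ref{po.def}) to two inputs on
a common partition gives
\begin{equation}\label{po.lip}
\|w-\tilde w\|_\infty\le\max\{\|u-\tilde u\|_\infty\,,\,|w(a)-\tilde w(a)|\}\,.
\end{equation}
Thus $\playr$ extends by continuity to an operator $C[a,b]\times\real\to C[a,b]$
satisfying (\ref{po.lip}). The stop $z=\stopr[u;z_0]=u-w$ takes values in $[-r,r]$.

\begin{lemma}\label{po.mon}
The function $w$ is nondecreasing on every interval on which $z>-r$, and
nonincreasing on every interval on which $z<r$.
\end{lemma}

\begin{proof}
We prove the first assertion; the second is symmetric. It suffices to consider a
compact interval $I$. The condition $z>-r$ on $I$ persists under small uniform
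perturbations of $u$, so by approximation we may assume that $u$ is piecewise
monotone. On a piece where $u$ is nondecreasing, so is $w$ by (\ref{po.def}).
On a piece where $u$ is nonincreasing, $w(t)=\min\{u(t)+r,w(t_i)\}$, and this equals
$w(t_i)$ whenever $z(t)>-r$.
\end{proof}

\textbf{The initial value as part of the input.}
Let $J=[a-1,b]$, and let $P:C(J)\to C(J)$ be the play on $J$ with the fixed initial
value $r$. By (\ref{po.lip}),
\begin{equation}\label{po.plip}
\|P(v+g)-Pv\|_\infty\le\|g\|_\infty\qquad\text{for all $v,g\in C(J)$.}
\end{equation}
We extend inputs and increments from $[a,b]$ to $J$ by
\begin{align*}
E(u,z_0)(s)&=u(\max\{s,a\})+\max\{a-s,0\}\,(r-z_0)\,,\\
E_0(h,y)(s)&=h(\max\{s,a\})-\max\{a-s,0\}\,y\,,
\end{align*}
so that $E(u+h,z_0+y)=E(u,z_0)+E_0(h,y)$.
The function $v=E(u,z_0)$ is monotone on $[a-1,a]$, and $(Pv)(a-1)=u(a)-z_0$.
Hence (\ref{po.def}) yields $(Pv)(a)=u(a)-\pi_r(z_0)$, and therefore
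\begin{equation}\label{po.ext}
\playr[u;z_0]=P(E(u,z_0))\quad\text{on $[a,b]$,}
\end{equation}
first for piecewise monotone $u$ and then, by continuity, for all $u\in C[a,b]$.
For $g=E_0(h,y)$ and $t\in[a,b]$ we have
\begin{equation}\label{po.g}
\|g\|_{\infty,t}\le\|h\|_{\infty,t}+|y|\,,\qquad
\omega(g;\veps)\le\omega(h;\veps)+\veps|y|\,.
\end{equation}

\section{The active set}\label{sec.act}

Let $v\in C(J)$, $w=Pv$ and $z=v-w$. For $t\in J$ we define the \textbf{active set}
and the \textbf{last contact time} by
\begin{align*}
A(v,t)&=\{s\in[a-1,t]:\ |z(s)|=r,\ \text{$w$ is constant on $[s,t]$}\}\,,\\
\tau(v,t)&=\max\{s\in[a-1,t]:\ |z(s)|=r\}\,.
\end{align*}
The maximum exists because $z$ is continuous and $z(a-1)=r$.

\begin{lemma}\label{as.usc}
(i) We have $\tau(v,t)\in A(v,t)$, and $\tau$ is a Borel function on $C(J)\times J$.
\hfill\\
(ii) The set $A(v,t)$ is compact. Given $v$, $t$ and $\veps>0$, there is a $\delta>0$
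such that for $\|g\|_\infty\le\delta$ every point of $A(v+g,t)$ lies within distance
$\veps$ of a point of $A(v,t)$.
\end{lemma}

\begin{proof}
(i) On $(\tau(v,t),t]$ we have $|z|<r$. By Lemma \ref{po.mon}, $w$ is constant on this
interval, hence on its closure. The triples $(v,t,s)$ with $s\le t$ and $|z(s)|=r$
form a closed set by (\ref{po.plip}). As $J$ is compact, the sets $\{\tau\ge c\}$,
$c\in\real$, are closed.

(ii) Let $v_n\to v$ uniformly, $s_n\in A(v_n,t)$ and $s_n\to s$. Since $Pv_n\to w$
uniformly, $|z(s)|=r$ and $w$ is constant on $[s,t]$. So $s\in A(v,t)$.
Both assertions now follow from the compactness of $J$.
\end{proof}

For the rest of this section we fix $v\in C(J)$, choose $\kappa>0$ with
$\omega(z;\kappa)<r$, and write
\[
D(g,t)=(P(v+g))(t)-(Pv)(t)\,.
\]
The next lemma is the central step of the paper.

\begin{lemma}[Two-point inequality]\label{as.two}
Let $\|g\|_\infty\le r/2$, $s\in A(v,t)$, $\sigma\in A(v+g,t)$ and
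$|s-\sigma|\le\kappa$. Then
\begin{equation}\label{as.two.1}
\begin{aligned}
g(s)\le D(g,t)\le g(\sigma)&\qquad\text{if $z(s)=r$,}\\
g(s)\ge D(g,t)\ge g(\sigma)&\qquad\text{if $z(s)=-r$.}
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $z(s)=r$. Set $\tilde v=v+g$, $\tilde w=P\tilde v$ and
$\tilde z=\tilde v-\tilde w$. By (\ref{po.plip}), $\|\tilde z-z\|_\infty\le r$.
On the closed interval $I$ with endpoints $s$ and $\sigma$ we have $z>0$, hence
$\tilde z>-r$. In particular $\tilde z(\sigma)=r$.
By Lemma \ref{po.mon}, $w$ and $\tilde w$ are nondecreasing on $I$.
Since they are constant on $[s,t]$ and $[\sigma,t]$ respectively, both are
nondecreasing on $[\min\{s,\sigma\},t]$. Consequently
\begin{align*}
w(t)&=v(s)-r\,, & \tilde w(t)&\ge\tilde w(s)\ge\tilde v(s)-r\,,\\
\tilde w(t)&=\tilde v(\sigma)-r\,, & w(t)&\ge w(\sigma)\ge v(\sigma)-r\,.
\end{align*}
The first line gives $D(g,t)\ge g(s)$, the second gives $D(g,t)\le g(\sigma)$.
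If $z(s)=-r$, the same argument applies with $r$ replaced by $-r$ and the inequalities
reversed.
\end{proof}

\begin{proposition}\label{as.ptw}
The limit $D'(g,t)=\lim_{\lambda\downarrow0}D(\lambda g,t)/\lambda$ exists for all
$g\in C(J)$ and $t\in J$. Moreover, there is a number $N$, depending only on $v$, with
the following property. For every $t\in J$ and $\veps>0$ there is a $\delta>0$ such
that $\|g\|_\infty\le\delta$ implies
\begin{align}
|D(g,t)-g(\sigma)|&\le\omega(g;\veps)\qquad\text{for all $\sigma\in A(v+g,t)$,}
\label{as.new}\\
|D(g,t)-D'(g,t)|&\le2N\omega(g;\veps)\,.\label{as.bou}
\end{align}
\end{proposition}

\begin{proof}
Fix $t$. We may assume that $\veps\le\kappa/2$. Choose $\delta\le r/2$ according to
Lemma \ref{as.usc}(ii). Let $\|g\|_\infty\le\delta$ and $\sigma\in A(v+g,t)$, and pick
$s\in A(v,t)$ with $|s-\sigma|\le\veps$. By Lemma \ref{as.two}, $D(g,t)$ lies between
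$g(s)$ and $g(\sigma)$. This proves (\ref{as.new}).

Now cover $J$ by $N$ closed intervals of length at most $\kappa/2$, and let $K_j$ be
their nonempty intersections with $A(v,t)$. By the choice of $\kappa$, either $z=r$ on
$K_j$ or $z=-r$ on $K_j$. We set
\[
m_j(g)=\max_{K_j}g\quad\text{in the first case,}\qquad
m_j(g)=\min_{K_j}g\quad\text{in the second.}
\]
Let $j$ be such that $s\in K_j$. All points of $K_j$ lie within distance $\kappa$ of
$\sigma$, so Lemma \ref{as.two} applies to each of them. In the first case it gives
\[
g(s)\le m_j(g)\le D(g,t)\le g(\sigma)\,,
\]
and in the second case the reverse inequalities. Thus
$|D(g,t)-m_j(g)|\le\omega(g;\veps)$ for some $j$.

We apply this to $\lambda g$, $0<\lambda\le1$. As $m_j$ and $\omega(\cdot\,;\veps)$ are
positively homogeneous,
\[
\min_j\Big|\frac{D(\lambda g,t)}{\lambda}-m_j(g)\Big|\le\omega(g;\veps)
\qquad\text{for all $\lambda\in(0,1]$.}
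\]
The difference quotient is continuous in $\lambda$ by (\ref{po.plip}), so its range is
an interval. This interval is covered by at most $N$ intervals of length
$2\omega(g;\veps)$, and hence has length at most $2N\omega(g;\veps)$.
Rescaling, we obtain for arbitrary $g\ne0$
\[
\Big|\frac{D(\lambda g,t)}{\lambda}-\frac{D(\lambda' g,t)}{\lambda'}\Big|
\le2N\omega(g;\veps)\qquad\text{if $0<\lambda,\lambda'\le\delta/\|g\|_\infty$.}
\]
Since $\veps$ can be taken arbitrarily small, $D'(g,t)$ exists by the Cauchy criterion.
If $\|g\|_\infty\le\delta$, taking $\lambda=1$ and $\lambda'\downarrow0$ gives
(\ref{as.bou}). The case $g=0$ is trivial.
\end{proof}

\section{The Newton derivative}

For $(u,z_0)\in C[a,b]\times\real$ and $t\in[a,b]$, let $\Psi(u,z_0,t)$ be the convex
set of all functionals $\ell\in(C[a,b]\times\real)^*$ of the form
\begin{equation}\label{nd.psi}
\langle\ell,(h,y)\rangle=\int E_0(h,y)\,d\nu\,,
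\end{equation}
where $\nu$ is a Borel probability measure on $A(E(u,z_0),t)$.
By (\ref{po.g}), these functionals belong to the dual unit ball $\mathbb{B}$ for the
norm $\|h\|_\infty+|y|$. We give $\mathbb{B}$ the weak star topology, in which it is
compact and metrizable. Let $S_\Psi$ be the set of all Borel mappings
$\mu:C[a,b]\times\real\times[a,b]\to\mathbb{B}$ with
$\mu(u,z_0,t)\in\Psi(u,z_0,t)$ everywhere.

One such mapping can be written down. Let $\mu_*(u,z_0,t)$ be the functional
(\ref{nd.psi}) which belongs to the Dirac measure at $\tau=\tau(E(u,z_0),t)$.
It depends weak star continuously on $\tau$, so $\mu_*\in S_\Psi$ by
Lemma \ref{as.usc}(i). Explicitly, with $z=\stopr[u;z_0]$,
\begin{equation}\label{nd.last}
\langle\mu_*(u,z_0,t),(h,y)\rangle=
\begin{cases}
h(a)-y\,, & \text{if $|z|<r$ on $[a,t]$,}\\
h\big(\max\{s\in[a,t]:|z(s)|=r\}\big)\,, & \text{otherwise.}
\end{cases}
\end{equation}
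Indeed, in the first case $|z_0|<r$, and then $\tau=a-1$.

We define $G(u,z_0)$ as the set of all linear operators $L$ of the form
\begin{equation}\label{nd.g}
L(h,y)(t)=\langle\mu(u,z_0,t),(h,y)\rangle\,,\quad t\in[a,b]\,,
\qquad\text{with $\mu\in S_\Psi$.}
\end{equation}

\begin{theorem}\label{nd.main}
Let $X$ satisfy (\ref{nwd.x}), and let $1\le q<\infty$. The mapping $G$ is a Newton
derivative of $\playr:X\times\real\to L^q(a,b)$. More precisely, for every
$(u,z_0)\in C[a,b]\times\real$ the following holds.
\hfill\\
(i) The set $G(u,z_0)$ is nonempty. For $L\in G(u,z_0)$ and
$(h,y)\in C[a,b]\times\real$, the function $L(h,y)$ is measurable and
\begin{equation}\label{nd.main.1}
\|L(h,y)\|_{\infty,t}\le\|h\|_{\infty,t}+|y|\qquad\text{for all $t\in[a,b]$.}
\end{equation}
(ii) There is a remainder function $\rho_{(u,z_0)}$ such that, for all
$(h,y)\in X\times\real$,
\begin{equation}\label{nd.main.2}
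\begin{split}
&\sup_{L\in G(u+h,z_0+y)}\|\playr[u+h;z_0+y]-\playr[u;z_0]-L(h,y)\|_{L^q}\\
&\qquad\qquad\le\rho_{(u,z_0)}(\|h\|_\infty+|y|)\,\|(h,y)\|_{X\times\real}\,.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
(i) We have seen that $S_\Psi\ne\emptyset$. The function $L(h,y)$ is measurable because
$\mu$ is, and (\ref{nd.main.1}) follows from (\ref{po.g}), since active sets at time $t$
lie in $[a-1,t]$.

(ii) Let $v=E(u,z_0)$ and $g=E_0(h,y)$. Let $\mathcal{R}(h,y)$ be the set of the
functions inside the $L^q$ norm in (\ref{nd.main.2}). By (\ref{po.ext}), each value of
such a function $R$ has the form
\[
R(t)=\int\big(D(g,t)-g(\sigma)\big)\,d\nu(\sigma)
\]
with a probability measure $\nu$ on $A(v+g,t)$. So $|R|\le2\|g\|_\infty$ by
(\ref{po.plip}). In view of (\ref{as.new}) and (\ref{po.g}), Lemma \ref{nwd.lq} applies
with $C=1$.
\end{proof}

In particular, (\ref{nd.last}) defines a single-valued Newton derivative of the play.
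As $\stopr[u;z_0]=u-\playr[u;z_0]$, we also get the following.

\begin{corollary}\label{nd.stop}
The operators $(h,y)\mapsto h-L(h,y)$ with $L\in G(u,z_0)$ form a Newton derivative of
$\stopr:X\times\real\to L^q(a,b)$, with the same remainder functions.
\hfill$\Box$
\end{corollary}

\textbf{Comparison with the recursive construction.}
The rest of this section is not needed for Theorem \ref{nd.main} or
Theorem \ref{bd.main}. It shows that $G$ contains the particular derivative of \cite{B}.

Fix $(u,z_0)$, and let $v=E(u,z_0)$, $w=Pv$, $z=v-w$. As in \cite{BK}, we call
$I=[t',t'']\subset[a,b]$ a plus interval if $z>-r$ on $I$, and a minus interval if
$z<r$ on $I$. For $t\in I$ we set
\[
\gamma(t)=\max_{[t',t]}u-r-w(t')\qquad\text{resp.}\qquad
\gamma(t)=w(t')-r-\min_{[t',t]}u\,,
\]
and we let $M(t)$ be the set where this maximum resp.\ minimum is attained.
With $\beta(x)=\max\{x,0\}$, we have the local representation of \cite{BK},
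\begin{equation}\label{nd.loc}
w(t)=w(t')+\beta(\gamma(t))\qquad\text{resp.}\qquad w(t)=w(t')-\beta(\gamma(t))\,.
\end{equation}
Indeed, on a plus interval ``$\ge$'' holds because $w$ is nondecreasing and
$w\ge u-r$. Conversely, with $\tau=\tau(v,t)$, we have $w(t)=w(t')$ if $\tau\le t'$,
and $w(t)=u(\tau)-r$ otherwise. Minus intervals are symmetric.

\begin{proposition}\label{nd.rec}
(i) Let $\theta\in[0,1]$, with $\theta=1$ if $|z_0|<r$ and $\theta=0$ if $|z_0|>r$.
Then $(h,y)\mapsto h(a)-\theta y$ belongs to $\Psi(u,z_0,a)$.
\hfill\\
(ii) Let $I=[t',t'']$ be a plus or a minus interval, $t\in I$ and
$\ell\in\Psi(u,z_0,t')$. Let $\nu$ be a probability measure on $M(t)$. Let
$\theta\in[0,1]$, with $\theta=0$ if $\gamma(t)<0$ and $\theta=1$ if $\gamma(t)>0$. Then
\[
(h,y)\mapsto(1-\theta)\langle\ell,(h,y)\rangle+\theta\int h\,d\nu
\]
belongs to $\Psi(u,z_0,t)$.
\end{proposition}

\begin{proof}
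(i) The functional belongs to the measure $\theta\delta_{a-1}+(1-\theta)\delta_a$.
If $\theta>0$, then $|z_0|\le r$, so $w$ is constant on $[a-1,a]$ and $a-1\in A(v,a)$.
If $\theta<1$, then $|z(a)|=r$ and $a\in A(v,a)$.

(ii) Consider a plus interval. If $\theta<1$, then $\gamma(t)\le0$. By (\ref{nd.loc})
and monotonicity, $w$ is constant on $[t',t]$, so $A(v,t')\subset A(v,t)$.
If $\theta>0$, then $\gamma(t)\ge0$, and every $s\in M(t)$ satisfies
$w(t)=u(s)-r\le w(s)\le w(t)$. Hence $M(t)\subset A(v,t)$.
Minus intervals are symmetric.
\end{proof}

\begin{corollary}\label{nd.old}
The mappings $\mu^{P_r}$ of \cite[Theorem 7.20]{B} belong to $S_\Psi$, and the mapping
$G^{P_r}$ defined there satisfies $G^{P_r}(u,z_0)\subset G(u,z_0)$.
\end{corollary}

\begin{proof}
By definition, $\mu^{P_r}(u,z_0,t)$ is obtained by starting with (i) and applying (ii)
successively on the intervals of a partition. In \cite{B}, the plus version of (ii) is
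used on $I$ if $u-w(t')-\beta(\gamma)>-r$ on $I$. Such an $I$ is a plus interval,
because by (\ref{nd.loc}) and continuity this function agrees with $z$ up to and
including the first time in $I$ at which $z=-r$, if there is one. The minus version is
symmetric. Thus $\mu^{P_r}(u,z_0,t)\in\Psi(u,z_0,t)$ by induction.
The partition is taken from a fixed sequence according to the oscillations of $u$, and
in each step $\theta$ and $\nu$ are chosen as Borel functions of the data.
So on each of countably many Borel sets, $\mu^{P_r}$ is a finite sum of products of
Borel mappings, and hence it is Borel.
\end{proof}

\section{The Bouligand derivative}

For $(u,z_0),(h,y)\in C[a,b]\times\real$, Proposition \ref{as.ptw} and (\ref{po.ext})
show that
\begin{equation}\label{bd.def}
\playr'[[u;z_0];[h;y]](t):=\lim_{\lambda\downarrow0}
\frac{\playr[u+\lambda h;z_0+\lambda y](t)-\playr[u;z_0](t)}{\lambda}
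\end{equation}
exists for every $t\in[a,b]$. It equals $D'(g,t)$ for $v=E(u,z_0)$ and $g=E_0(h,y)$.

\begin{theorem}\label{bd.main}
Let $X$ satisfy (\ref{nwd.x}), and let $1\le q<\infty$. The operator
$\playr:X\times\real\to L^q(a,b)$ is Bouligand differentiable with derivative
(\ref{bd.def}). For every $(u,z_0)\in C[a,b]\times\real$ there is a remainder function
$\rho_{(u,z_0)}$ such that, for all $(h,y)\in X\times\real$,
\begin{equation}\label{bd.main.1}
\begin{split}
&\|\playr[u+h;z_0+y]-\playr[u;z_0]-\playr'[[u;z_0];[h;y]]\|_{L^q}\\
&\qquad\qquad\le\rho_{(u,z_0)}(\|h\|_\infty+|y|)\,\|(h,y)\|_{X\times\real}\,.
\end{split}
\end{equation}
The same holds for $\stopr$, with the derivative $h-\playr'[[u;z_0];[h;y]]$.
\end{theorem}

\begin{proof}
The difference quotients in (\ref{bd.def}) are continuous in $t$, and they are bounded
by $\|g\|_\infty$ due to (\ref{po.plip}). Their limit is therefore measurable, obeys the
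same bound, and is also a limit in $L^q$. In view of (\ref{as.bou}) and (\ref{po.g}),
Lemma \ref{nwd.lq} applies to $\mathcal{R}(h,y)=\{D(g,\cdot)-D'(g,\cdot)\}$ with $C=2N$.
The remainder of the stop is the negative of that of the play.
\end{proof}

Since $z$ is uniformly continuous, every sufficiently fine partition of $[a,b]$ consists
of plus and minus intervals. The following formulas thus determine the derivative on
all of $[a,b]$. They are the recursion of \cite[Section 8]{B}.

\begin{proposition}\label{bd.rec}
The function $d=\playr'[[u;z_0];[h;y]]$ satisfies $d(a)=h(a)-\pi_r'(z_0;y)$.
On a plus resp.\ minus interval $[t',t'']$, in the notation of (\ref{nd.loc}),
\begin{align*}
d(t)&=d(t')+\beta'\big(\gamma(t);\,\max\nolimits_{M(t)}h-d(t')\big)
\qquad\text{resp.}\\
d(t)&=d(t')-\beta'\big(\gamma(t);\,d(t')-\min\nolimits_{M(t)}h\big)\,.
\end{align*}
\end{proposition}

\begin{proof}
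The formula for $d(a)$ follows from $w(a)=u(a)-\pi_r(z_0)$.
A plus interval for $(u,z_0)$ is also one for $(u+\lambda h,z_0+\lambda y)$ if $\lambda$
is small, so we may differentiate (\ref{nd.loc}). The difference quotient of
$\max_{[t',t]}u$ lies between $\max_{M(t)}h$ and $h(s_\lambda)$, where $s_\lambda$
maximizes $u+\lambda h$ on $[t',t]$. As $\lambda\downarrow0$, all cluster points of
$s_\lambda$ lie in $M(t)$, so the quotient tends to $\max_{M(t)}h$.
Since $\beta$ is Lipschitz continuous and directionally differentiable, the first
formula follows. The second is symmetric.
\end{proof}

\section{The parametric play}

In partial differential equations with hysteresis, one play acts at each point $x$ of a
measurable space $\Omega$, and its linearization has to be measurable in $(x,t)$.
We finish by deriving this property, which is \cite[Proposition 9.5]{B}.

\begin{proposition}\label{pp.meas}
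Let $\mu\in S_\Psi$, and let $u,h:\Omega\to C[a,b]$ and $z_0,y:\Omega\to\real$ be
measurable. For $x\in\Omega$, let $L(x)\in G(u(x),z_0(x))$ be the operator which belongs
to $\mu$ by (\ref{nd.g}). Then
\[
(x,t)\mapsto[L(x)(h(x),y(x))](t)=\langle\mu(u(x),z_0(x),t),(h(x),y(x))\rangle
\]
is measurable on $\Omega\times[a,b]$.
\end{proposition}

\begin{proof}
All metric spaces involved are separable, so the Borel sigma algebra of a product is the
product of the Borel sigma algebras. Hence the mapping
$(x,t)\mapsto(\mu(u(x),z_0(x),t),(h(x),y(x)))$ is measurable with values in
$\mathbb{B}\times(C[a,b]\times\real)$. On this space the duality pairing is continuous,
because $\mathbb{B}$ is bounded.
\end{proof}

\end{document}
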